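\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\epsilon}{\varepsilon}

\title[Exact conditions for the metastable $\Gamma$-expansion]
{Necessary and sufficient conditions for the metastable
$\Gamma$-expansion of level two large deviations rate functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

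\begin{document}

\begin{abstract}
Let $\ms I_n$ be the level two large deviations rate functionals of a
sequence of irreducible continuous-time Markov chains on a fixed
finite set. We prove that $\ms I_n$ has a full $\Gamma$-expansion if,
and only if, finitely many explicit ratios of spanning forest weights
converge. A strictly stronger condition of the same type is necessary
and sufficient for the hierarchical description of the transition
probabilities. Neither reversibility nor comparability of the jump
rates is assumed.

The proofs rest on estimates for a single chain, which need no
hypothesis and whose constants do not depend on the size of the state
space. They give, up to explicit factors, the smallest error with
which the Legendre transform of the rate functional can be reproduced
by a chain with $k$ states. They also yield $\Gamma$-convergence on
growing state spaces.
\end{abstract}

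\maketitle

\section{Introduction}
\label{sec0}

Let $X^{(n)}_t$, $n\ge1$, be irreducible continuous-time Markov chains
on a finite set $V$, and let $\ms I_n$ be their level two large
deviations rate functionals. Bertini, Gabrielli and Landim \cite{bgl}
described the metastable behavior of such a sequence in two ways. They
constructed time-scales $\theta^{(p)}_n$ for which
\begin{itemize}
\item[(a)] the transition probabilities at the times $t\theta^{(p)}_n$
converge to mixtures of metastable states, with weights driven by a
smaller Markov chain;
\item[(b)] if the chains are reversible, $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to the rate functional $\ms I^{(p)}$ of this
smaller chain.
\end{itemize}
The second statement is summarised by the expansion
\begin{equation}
\label{i1}
\ms I_n \;=\; \sum_{p=0}^{\mf q} \frac1{\theta^{(p)}_n}\, \ms I^{(p)}\;.
\end{equation}
Landim \cite{lan} removed the reversibility, and Kim and Landim
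\cite{kl} extended the expansion to the measure-current functional.
All three articles rely on a hypothesis from \cite{bl,lx}, also used
in \cite{fk}: any two products of the same number of jump rates must
be comparable. It is observed in \cite[Remark 3.5]{bgl} that this is
more than the proofs need, and the minimal conditions are left open
there.

In this article we find these conditions. Let $Z_n(W)$ be the total
weight of the spanning forests whose set of roots is $W$, and let
$Z_{n,k}$ be the total weight of those with $k$ roots. Theorem
\ref{mt1} states that a full $\Gamma$-expansion exists \emph{if, and
only if,} the ratios
\begin{equation*}
\frac{Z_n(W)}{Z_{n,|W|}} \qquad\text{and}\qquad
\frac{Z_{n,k}\, Z_{n,k+2}}{Z_{n,k+1}^2}
\end{equation*}
converge. The time-scales and the metastable states are given by
closed formulas, with no recursion. Moreover, \eqref{i1} becomes an
identity when the $\ms I^{(p)}$ are replaced by suitable non-negative
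functions which converge uniformly. Theorem \ref{mt2} gives the exact
condition for (a). It is strictly stronger, so the two descriptions
are not equivalent, even for reversible chains. Theorem \ref{mt3}
treats a single time-scale and provides a rate of convergence with the
optimal exponent.

When these conditions fail there is no limit, but an approximation
remains. Theorem \ref{mt4} compares the rate functional of an
arbitrary chain with that of an explicit chain on an arbitrary subset
of the state space. Theorem \ref{mt5} shows that, for a good choice of
the subset, no chain with the same number of states does essentially
better. Since the upper bounds do not involve $|V|$, they also apply
to growing state spaces (Corollary \ref{mc}).

Outside the fixed finite setting, expansions have been obtained for
reversible chains in \cite{lms} and for diffusions in
\cite{gm,llm,lm}. Choi \cite{choi} and Kim and Seo \cite{ks} deduced
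$\Gamma$-convergence from the convergence of resolvents. In
particular, the fact that (a) implies (b) is essentially due to them.
These works give sufficient conditions and asymptotic statements.

Several of our tools are classical. Forests were brought into
metastability by Wentzell and Freidlin \cite{w72,fw}; see \cite{agp}
for a recent application to the invariant measure. The law of the
roots of a random forest, its determinantal form, and the idea of
averaging hitting times over the roots are taken from Avena and
Gaudilli\`ere \cite{ag}. Harmonic extensions are used as test
functions in \cite{bgl}, and recovery measures are built from tilted
dynamics in \cite{lan}.

\section{The model}
\label{sec1}

Let $V$ be a set with $N\ge2$ elements and $\ms P(V)$ the set of
probability measures on $V$. Measures are row vectors, with norm
$\|\mu\|=\sum_x|\mu(x)|$. Functions are column vectors, and a function
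also stands for the corresponding diagonal matrix. We write $\chi_A$
for the indicator of $A$, $\osc F=\max F-\min F$, and
$z^W=\prod_{w\in W}z(w)$. For positive sequences,
$\alpha_n\prec\beta_n$ means that $\alpha_n/\beta_n\to0$.

Let $\ms L$ be a Markov generator on $V$ with jump rates $R(x,y)$. For
$\mu\in\bb R_+^V$ and $F\in\bb R^V$, set
\begin{equation}
\label{dv}
\ms I(\mu) \;=\; \sup_{u>0}\, -\,\mu\Big(\frac{\ms Lu}{u}\Big)\;,
\qquad
\Lambda(F) \;=\; \max_{\mu\in\ms P(V)}\big\{\mu(F)-\ms I(\mu)\big\}\;.
\end{equation}
The functional $\ms I$ is finite, convex, lower semicontinuous and
positively homogeneous. Its restriction to $\ms P(V)$ is the level two
rate functional, and $\Lambda(F)$ is the principal eigenvalue of
$\ms L+F$ (see the Appendix). We write $\ms I[\ms L]$, $\Lambda[\ms L]$
when the generator has to be specified.

Throughout, $\ms L$ and $\ms L_n$, $n\ge1$, denote \emph{irreducible}
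generators, and objects attached to $\ms L_n$ carry the index $n$.
Generators denoted by $\bb L$ may be reducible.

\subsection*{Spanning forests}

A forest is a set of directed edges without cycles in which at most
one edge leaves each point of $V$. The points from which no edge
leaves are its roots, and following the edges from $x$ leads to the
root of $x$. The weight of a forest is the product of the rates of its
edges. Let $Z(W)$ be the total weight of the forests whose set of
roots is $W$. Thus $Z(\varnothing)=0$, $Z(V)=1$, and $Z(W)>0$ for
$W\ne\varnothing$. Set
\begin{equation*}
Z_k\;=\;\sum_{|W|=k}Z(W)\;,\quad 1\le k\le N\;,\qquad
\sigma_k\;=\;\frac{Z_{k+1}}{Z_k}\;,\quad 1\le k<N\;.
\end{equation*}
Choose a forest with $k$ roots with probability proportional to its
weight, and let $Q_k(x,y)$ be the probability that $y$ is the root of
$x$.

We use the matrix-forest theorem \cite{ch,ca}, which also holds for
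reducible generators. It states that $Z(W)$ is the principal minor of
$-\ms L$ on $V\setminus W$, so that
\begin{equation}
\label{det}
\det(z-\ms L)\;=\;\sum_{W\subset V}Z(W)\,z^W\;,\qquad z\in\bb C^V\;.
\end{equation}
It also states that the $(x,y)$ entry of the adjugate of $z-\ms L$ is
the sum, over the forests in which $y$ is the root of $x$, of the
weight times $z^{W\setminus\{y\}}$, where $W$ is the set of roots.

The \emph{root law at the time-scale $\theta>0$} is the probability
measure $\rho$ on the subsets of $V$ proportional to
$\theta^{-|W|}Z(W)$. Let $\bar\rho(k)=\rho\{W:|W|=k\}$. By the
matrix-forest theorem, for $s>0$,
\begin{gather}
\Xi(z)\;:=\;\sum_W\rho(W)\,z^W\;=\;
\frac{\det(z-\theta\ms L)}{\det(1-\theta\ms L)}
\;=\;\det\big(1+(z-1)(1-\theta\ms L)^{-1}\big)\;,\label{xi}\\
s\,(s-\theta\ms L)^{-1}\;=\;
\frac{\sum_k s^k\,\bar\rho(k)\,Q_k}{\sum_k s^k\,\bar\rho(k)}\;,
\qquad
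\frac{\bar\rho(k+1)}{\bar\rho(k)}\;=\;\frac{\sigma_k}{\theta}\;\cdot
\label{res}
\end{gather}

\subsection*{Reduced models}

A \emph{model} is a pair $\mf m=(\bb L,\Pi)$, where $\bb L$ is a
generator on a finite set $S$ and $\Pi$ is a matrix whose rows
$\pi_j$, $j\in S$, belong to $\ms P(V)$. Its rate functional and the
Legendre transform of the latter are
\begin{equation*}
\ms I_{\mf m}(\mu)=\inf\big\{\ms I[\bb L](\omega):
\omega\in\ms P(S),\ \omega\Pi=\mu\big\}\;,\qquad
\Lambda_{\mf m}(F)=\Lambda[\bb L](\Pi F)\;,
\end{equation*}
with $\inf\varnothing=+\infty$. The model is \emph{separated} if the
supports of the $\pi_j$, called the wells, are disjoint. The
functionals $\ms I^{(p)}$ of \cite{bgl} are rate functionals of
separated models.

Every non-empty set $W\subset V$ defines a model. Let
$D=V\setminus W$, let $H_W=\inf\{t\ge0:X_t\in W\}$, and let $G(x,y)$
be the mean time spent at $y$ before $H_W$, starting from $x$. Thus
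$G=(-\ms L_{DD})^{-1}$ on $D\times D$, and $G=0$ elsewhere. For
$w\in W$, set
\begin{equation*}
h_w(x)=\mb P_x[X_{H_W}=w]\;,\qquad
m_w=\delta_w+\sum_{x\in D}R(w,x)\,G(x,\cdot\,)\;,\qquad M_w=m_w(V)\;.
\end{equation*}
Let $\sH$ be the matrix with columns $h_w$, $\sK$ the matrix with rows
$m_w$, and $\sM$ the diagonal matrix with entries $M_w\ge1$. The trace
of the chain on $W$ is irreducible and has rates
$R_W(w,w')=\sum_xR(w,x)h_{w'}(x)$. Denote its generator by $\ms L_W$.
The \emph{reduced model on $W$} is
\begin{equation*}
\bb L_W\;=\;\sM^{-1}\ms L_W\;,\qquad \Pi_W\;=\;\sM^{-1}\sK\;.
\end{equation*}
We write $\bb I_W=\ms I[\bb L_W]$ and
$\Lambda_W(F)=\Lambda[\bb L_W](\Pi_WF)$. Its accuracy is measured by
\begin{equation*}
T_W\;=\;\max_{x\in V}\mb E_x[H_W]\qquad\text{and}\qquad
\tau_W\;=\;\sum_{x\in D}G(x,x)\;.
\end{equation*}

\subsection*{Expansions and hierarchies}

Functionals $U_n$ $\Gamma$-converge to $U$ if
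$\liminf_n U_n(\mu_n)\ge U(\mu)$ whenever $\mu_n\to\mu$, and if for
each $\mu$ there is a sequence $\mu_n\to\mu$ with
$U_n(\mu_n)\to U(\mu)$.

Following \cite{bgl,lms}, we say that $\ms I_n$ has a \emph{full
$\Gamma$-expansion} if there are time-scales
$\theta^{(0)}_n\prec\dots\prec\theta^{(\mf q)}_n$ such that
$\theta^{(p)}_n\ms I_n$ $\Gamma$-converges on $\ms P(V)$ to a
functional $\ms I^{(p)}$, and
\begin{equation}
\label{full}
\{\ms I^{(0)}<\infty\}=\ms P(V),\quad
\{\ms I^{(p+1)}<\infty\}=\{\ms I^{(p)}=0\},\quad
\big|\{\ms I^{(\mf q)}=0\}\big|=1\;.
\end{equation}
We say that the transition probabilities have a \emph{full hierarchy}
if there are time-scales
$\theta^{(0)}_n\prec\dots\prec\theta^{(\mf q)}_n$ such that
$P^{(p)}_t=\lim_n\exp\{t\theta^{(p)}_n\ms L_n\}$ exists for all $t>0$,
and its limits as $t\to0$ and $t\to\infty$ satisfy
\begin{equation*}
P^{(0)}_{0+}=\mathrm{Id}\;,\qquad P^{(p+1)}_{0+}=P^{(p)}_\infty\;,
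\qquad \operatorname{rank}P^{(\mf q)}_\infty=1\;.
\end{equation*}
In both definitions, the matching conditions express that no
time-scale has been left out.

\subsection*{The forest conditions}

Consider the following conditions.
\begin{itemize}
\item[(F1)] For $1\le k\le N-2$, $\sigma_{n,k+1}/\sigma_{n,k}$
converges in $[0,\infty]$.
\item[(F2)] For every non-empty $W\subset V$, $Z_n(W)/Z_{n,|W|}$
converges.
\item[(F3)] For $1\le k\le N$, the matrix $Q_{n,k}$ converges.
\end{itemize}
We will see that the ratios in (F1) are always bounded. Under (F1),
let $\mf n_1>\dots>\mf n_{\mf q}$ be the integers $2\le k<N$ for which
$\sigma_{n,k}\prec\sigma_{n,k-1}$, and set
\begin{equation}
\label{scales}
\mf n_0=N\;,\qquad \mf n_{\mf q+1}=1\;,\qquad
\theta^{(p)}_n=\sigma_{n,\mf n_p-1}\;,\quad 0\le p\le\mf q\;.
\end{equation}

\section{The main results}
\label{sec2}

\begin{theorem}
\label{mt1}
The sequence $\ms I_n$ has a full $\Gamma$-expansion if, and only if,
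{\rm (F1)} and {\rm (F2)} hold. In this case the time-scales may be
taken as in \eqref{scales}, and:
\begin{itemize}
\item[(a)] $\ms I^{(p)}$ is the rate functional of a separated model
with $\mf n_p$ states, whose measures $\pi^{(p)}_j$ are given by
\begin{equation}
\label{prod}
\prod_j\pi^{(p)}_j(z)\;=\;\lim_{n\to\infty}\frac1{Z_{n,\mf n_p}}
\sum_{|W|=\mf n_p}Z_n(W)\,z^W\;,\qquad z\in\bb R^V\;.
\end{equation}
\item[(b)] There are functions $\ms J^{(p)}_n\ge0$ such that
$\ms I_n=\sum_{p=0}^{\mf q}\ms J^{(p)}_n/\theta^{(p)}_n$ on
$\ms P(V)$, and $\ms J^{(p)}_n$ converges uniformly to a continuous
function which equals $\ms I^{(p)}$ on $\{\ms I^{(p)}<\infty\}$.
\end{itemize}
\end{theorem}

In words, \eqref{prod} says that a random forest with $\mf n_p$ roots
has, in the limit, one root in each well. These roots are independent,
and their laws are the metastable states.

\begin{theorem}
\label{mt2}
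The transition probabilities have a full hierarchy if, and only if,
{\rm (F1)} and {\rm (F3)} hold. In this case {\rm (F2)} also holds,
the time-scales may be taken as in \eqref{scales}, and:
\begin{itemize}
\item[(a)] $P^{(p)}_t=\mf a\,e^{t\bb L}\,\Pi$, where $(\bb L,\Pi)$ is
a separated model with rate functional $\ms I^{(p)}$, and $\mf a$ is a
stochastic matrix with $\mf a(x,j)=1$ for $x$ in the $j$-th well.
\item[(b)] If $1\le p\le\mf q+1$ and
$\theta^{(p-1)}_n\prec\beta_n\prec\theta^{(p)}_n$, where
$\theta^{(\mf q+1)}_n=+\infty$, then $e^{\beta_n\ms L_n}$ converges to
$\lim_nQ_{n,\mf n_p}$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rm1}
{\rm The hypothesis of \cite{bgl,lan,kl} requires that the set of
edges be fixed, and that the ratio of any two products of $m$ rates
converge in $[0,\infty]$, for every $m\ge1$. Each quantity in
(F1)--(F3) is a ratio of two sums of products of the same number of
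rates, so this hypothesis implies all three conditions. The limits are
then the ones of \cite{bgl,lan}. Indeed, the semigroup in Theorem
\ref{mt2}.(a) determines the model: the $\pi_j$ are the extreme rows
of $P^{(p)}_{0+}$, and $e^{t\bb L}$ gives the transition probabilities
between their supports.}
\end{remark}

\noindent{\bf Example.} Let $V=\{0,1,2\}$, $\epsilon_n\to0$, and
$a_n,b_n\in[1/3,2/3]$. Consider the reversible rates
\begin{gather*}
R_n(0,1)=a_n\;,\quad R_n(0,2)=1-a_n\;,\quad
R_n(1,2)=R_n(2,1)=\epsilon_n(1-b_n)\;,\\
R_n(1,0)=\epsilon_nb_n/(1-a_n)\;,\quad R_n(2,0)=\epsilon_nb_n/a_n\;.
\end{gather*}
Then $Z_n(\{1,2\})=1$ and $Z_n(\{1\})=Z_n(\{2\})=\epsilon_n$. The
other sets with two elements have weight $O(\epsilon_n)$, and
$Z_n(\{0\})=O(\epsilon_n^2)$. Hence (F1) and (F2) always hold. As
$Q_{n,2}(0,1)=a_n+o(1)$, (F3) holds if, and only if, $a_n$ converges.
If $a_n$ oscillates, there is a full $\Gamma$-expansion but no full
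hierarchy. If $a_n=1/2$ and $b_n$ oscillates, both exist, but the
hypothesis of \cite{bgl} fails.

\smallskip
Theorem \ref{mt1} is derived from a criterion for one time-scale.

\begin{theorem}
\label{mt3}
Let $\theta_n>0$ be any sequence, and let $\rho_n$ be the root law of
$\ms L_n$ at the time-scale $\theta_n$. Then $\theta_n\ms I_n$
$\Gamma$-converges if, and only if, $\rho_n$ converges. In this case
the $\Gamma$-limit is the rate functional of a separated model
$\mf m$. With $\rho=\lim_n\rho_n$, for all $F$ such that $\osc F\le1$,
\begin{equation}
\label{rate}
\big|\,\theta_n\Lambda_n(F/\theta_n)-\Lambda_{\mf m}(F)\,\big|
\;\le\;2\,\|\rho_n-\rho\|^{1/N}\;.
\end{equation}
\end{theorem}

The exponent in \eqref{rate} is optimal. Take $\theta_n=1$ and the
cycle $1\to2\to\dots\to N\to1$, with all rates equal to $1$ except
$R_n(N,1)=\epsilon_n\to0$. Then $\|\rho_n-\rho\|=O(\epsilon_n)$. For
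$F=-\chi_{\{N\}}$, the number $s=\Lambda_n(F)+1>0$ solves
$s^{N-1}(s+\epsilon_n)=\epsilon_n$, so that $s\sim\epsilon_n^{1/N}$.

\subsection*{Estimates for a single chain}

The next two results hold for every irreducible chain. For
$\mu\in\bb R^V_+$, define $\omega^\mu\in\bb R_+^W$ by
$\omega^\mu_w=M_w\,\mu(w)$.

\begin{theorem}
\label{mt4}
Let $W$ be a non-empty subset of $V$.
\begin{itemize}
\item[(a)] For all $\omega\in\bb R_+^W$,
$\bb I_W(\omega)=\min\{\ms I(\mu):\mu\in\bb R_+^V,\ \omega^\mu=\omega\}$.
\item[(b)] For all $\mu\in\bb R_+^V$,
\begin{equation*}
\|\mu-\omega^\mu\,\Pi_W\|\;\le\;
2\sqrt{T_W\,\ms I(\mu)\,\mu(V\setminus W)}\;+\;T_W\,\ms I(\mu)\;.
\end{equation*}
\item[(c)] For all $F\in\bb R^V$,
\begin{equation*}
|\Lambda(F)-\Lambda_W(F)|\;\le\;
\min\big\{\,4\,T_W^{1/2}(\osc F)^{3/2}\,,\;2\,|W|\,\tau_W\,(\osc F)^2\,\big\}\;.
\end{equation*}
\end{itemize}
\end{theorem}

Assertion (a) is the contraction of $\ms I$ to the trace process. It
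builds on \cite[Corollary A.3]{bgl} and on the construction in
\cite{lan}; the new estimates are (b) and (c). Together, (a) and (b)
are a quantitative form of both halves of the $\Gamma$-convergence.
The constants in (b) are sharp: for $V=\{w,x\}$ and $W=\{w\}$,
equality holds whenever $\mu(x)R(x,w)\le\mu(w)R(w,x)$.

For $1\le k<N$, the smallest error which can be achieved with $k$
states is
\begin{equation*}
\mc E_k\;=\;\inf_{\mf m}\;\sup_{F:\,\osc F>0}\;
\frac{|\Lambda(F)-\Lambda_{\mf m}(F)|}{(\osc F)^2}\;,
\end{equation*}
where $\mf m$ runs over all models, separated or not, with at most $k$
states.

\begin{theorem}
\label{mt5}
For all $1\le k<N$,
\begin{equation*}
\frac{\sigma_k}{32\,(N-k)}\;\le\;\mc E_k\;\le\;2\,k\,(k+1)\,\sigma_k\;.
\end{equation*}
The upper bound is satisfied by the reduced model on some set with $k$
points.
\end{theorem}

By \eqref{det}, $\sigma_k$ depends only on the spectrum of $\ms L$.
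For fixed $k$, the order in $N$ of the lower bound cannot be improved.
Indeed, if all rates equal $1/N$, then $\sigma_k=(N-k)/k$. With $\pi$
uniform,
$\ms I(\mu)=1-(\sum_x\sqrt{\mu(x)\pi(x)})^2\ge\|\mu-\pi\|^2/4$ on
$\ms P(V)$, so that $\mc E_k\le\mc E_1\le1/4$. We do not claim that
the dependence on $k$ is optimal.

\subsection*{Growing state spaces}

Let now $\ms L_n$ be irreducible on a finite subset $V_n$ of a compact
metric space $\mc X$. Endow $\ms P(\mc X)$ with the weak topology, and
set $\ms I_n=+\infty$ at measures not carried by $V_n$. Models on
$\mc X$ are defined as before. Fix $k\ge2$ and sets $W_n\subset V_n$
with $k$ points, each identified with $S=\{1,\dots,k\}$.

\begin{corollary}
\label{mc}
Assume that $T_{n,W_n}\prec\theta_n$, and that the rows of
$\Pi_{n,W_n}$ converge weakly to measures $\pi_j$, $j\in S$.
\begin{itemize}
\item[(a)] If $\theta_n\bb L_{n,W_n}\to\bb L$, then $\theta_n\ms I_n$
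$\Gamma$-converges to the rate functional of the model
$(\bb L,(\pi_j)_{j\in S})$.
\item[(b)] If the $\pi_j$ are linearly independent, then
$\theta_n\ms I_n$ $\Gamma$-converges if, and only if, the probability
measures on the subsets $A$ of $S$ proportional to
$Z_n(A)\prod_{j\in A}(M_{n,j}/\theta_n)$ converge.
\end{itemize}
\end{corollary}

The hypothesis on $T_{n,W_n}$ asks that the chain quickly visit one of
finitely many points. Without it we obtain no characterisation on
growing state spaces.

\section{Preliminary estimates}
\label{sec3}

Fix a non-empty set $W\subset V$. In block form,
$\ms L_W=\ms L_{WW}+\ms L_{WD}G\ms L_{DW}$. The matrix $\sH$ is the
identity on $W$ and $G\ms L_{DW}$ on $D$, while $\sK$ is the identity
on $W$ and $\ms L_{WD}G$ on $D$. Hence, for $f\in\bb R^V$ and
$v\in\bb R^W$,
\begin{equation}
\label{id}
\sH(f|_W)=f+G\ms Lf\;,\qquad \sK\ms Lf=\ms L_W(f|_W)\;,\qquad
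\ms L\sH v=\begin{cases}\ms L_Wv&\text{on }W,\\0&\text{on }D.\end{cases}
\end{equation}
Let $\lambda_W(w)=-\ms L_W(w,w)$. By Schur's determinant formula, the
principal minor of $-\ms L_W$ on $W\setminus A$ is $Z(A)/Z(W)$. This
fact and Cramer's rule give, for $w\in W$ and $x\in D$,
\begin{equation}
\label{ratios}
\lambda_W(w)=\frac{Z(W\setminus\{w\})}{Z(W)}\;,\qquad
G(x,x)=\frac{Z(W\cup\{x\})}{Z(W)}\;\cdot
\end{equation}

\begin{lemma}
\label{l1}
We have $T_W\le\tau_W$. For $w\ne w'\in W$ and $x\in D$,
\begin{equation*}
Gh_w\le\tau_W\,h_w\;,\qquad m_w(h_{w'})\le\tau_W\,R_W(w,w')\;,\qquad
m_w(x)\le\frac{Z(W\cup\{x\}\setminus\{w\})}{Z(W)}\;\cdot
\end{equation*}
The first and third bounds also hold if $W=\{w\}$.
\end{lemma}

\begin{proof}
For $x\in D$ and $y\in V$, the strong Markov property gives
\begin{equation*}
G(y,x)=\mb P_y[H_x<H_W]\,G(x,x)\;,\qquad
\mb P_y[H_x<H_W]\,h_w(x)\le h_w(y)\;.
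\end{equation*}
Summing over $x$ yields $T_W\le\tau_W$ and $Gh_w\le\tau_Wh_w$.
Consequently,
\begin{equation*}
m_w(h_{w'})=\sum_{y\in D}R(w,y)\,(Gh_{w'})(y)\le\tau_W\,R_W(w,w')\;.
\end{equation*}
Finally, with $U=W\cup\{x\}$,
\begin{equation*}
m_w(x)=\sum_{y\in D}R(w,y)\,\mb P_y[H_x<H_W]\,G(x,x)
=R_U(w,x)\,G(x,x)\le\lambda_U(w)\,G(x,x)\;,
\end{equation*}
and it remains to apply \eqref{ratios}.
\end{proof}

\section{Proof of Theorems \ref{mt4} and \ref{mt5}}
\label{sec4}

Write $T=T_W$ and $\tau=\tau_W$. We assume that $W\neq V$, since
Theorem \ref{mt4} is otherwise trivial.

\begin{proof}[Proof of Theorem \ref{mt4}.(b)]
Let $|f|\le1$ and $g=Gf$. Then $|g|\le T$ and $\ms Lg=-f$ on $D$,
while $g(w)=0$ and $\ms Lg(w)=m_w(f)-f(w)$ for $w\in W$. For
$0<s<1/T$, take $u=1+sg$ in \eqref{dv}. On $D$,
\begin{equation*}
-\frac{\ms Lu}{s\,u}\;=\;f-\frac{s\,f\,g}{1+sg}\;\ge\;f-\frac{sT}{1-sT}\;\cdot
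\end{equation*}
At $w\in W$, the left-hand side equals $f(w)-m_w(f)$. Since
$\omega^\mu\Pi_W=\sum_w\mu(w)m_w$, integration against $\mu$ gives
\begin{equation*}
(\mu-\omega^\mu\Pi_W)(f)\;\le\;\frac{\ms I(\mu)}{s}+\frac{sT}{1-sT}\,\mu(D)\;.
\end{equation*}
For $1/s=T+1/b$, $b>0$, the right-hand side is
$T\ms I(\mu)+\ms I(\mu)/b+bT\mu(D)$. Optimise over $b$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt4}.(a)]
Let $\nu=\omega\sM^{-1}$. Then $\bb I_W(\omega)=\ms I[\ms L_W](\nu)$,
and $\omega^\mu=\omega$ means that $\mu|_W=\nu$. Taking $u=\sH v$ in
\eqref{dv} and using \eqref{id} gives
$\ms I(\mu)\ge\ms I[\ms L_W](\mu|_W)$.

For the converse, assume first that $\nu>0$. Let $v$ attain the
supremum which defines $\ms I[\ms L_W](\nu)$, and let $\eta=\nu/v$. By
\eqref{crit}, $v\cdot(\eta\ms L_W)=\eta\cdot(\ms L_Wv)$ pointwise. Set
$u=\sH v$, $\xi=\eta\sK$, and $\mu=\xi\cdot u$, so that $\mu|_W=\nu$.
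By \eqref{id}, $\xi\ms L$ and $\ms Lu$ vanish on $D$, and on $W$ they
equal $\eta\ms L_W$ and $\ms L_Wv$. Hence
$u\cdot(\xi\ms L)=\xi\cdot(\ms Lu)$. By \eqref{crit} again, $u$ is
optimal for $\mu$, and therefore
$\ms I(\mu)=-\nu(\ms L_Wv/v)=\bb I_W(\omega)$.

In general, apply this to $\omega+\epsilon$. We obtain measures
$\mu_\epsilon$ with
$\ms I(\mu_\epsilon)\le\bb I_W(\omega)+\epsilon\,\bb I_W(1)$, because
$\bb I_W$ is subadditive. By part (b),
$\mu_\epsilon(V)\le C+C\sqrt{\mu_\epsilon(V)}$ for $\epsilon\le1$, so
the masses are bounded. By lower semicontinuity, any limit point as
$\epsilon\to0$ is a minimiser.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt4}.(c)]
Let $a=\osc F$. Both $\Lambda(F)$ and $\Lambda_W(F)$ lie in
$[\min F,\max F]$, so they differ by at most $a$. Their difference
does not change when a constant is added to $F$. If one of them is
normalised to be $0$, then $|F|\le a$.

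\smallskip\noindent{\bf The first bound.} We may assume that
$\epsilon=aT\le1/16$. Normalise $\Lambda_W(F)=0$. By homogeneity,
$\omega\Pi_WF\le\bb I_W(\omega)$ for all $\omega\ge0$. Let $\mu$ attain
the maximum in \eqref{dv}, so that $\ms I(\mu)\le a$. By (a) and (b),
\begin{equation*}
\Lambda(F)\le\mu(F)-\bb I_W(\omega^\mu)\le(\mu-\omega^\mu\Pi_W)(F)
\le a\,(2\sqrt\epsilon+\epsilon)\le4a\sqrt\epsilon\;.
\end{equation*}

Next normalise $\Lambda(F)=0$, so that $\mu(F)\le\ms I(\mu)$ for all
$\mu\ge0$. Let $\omega\in\ms P(W)$ be optimal for $\Lambda_W(F)$, and
let $\mu$ be the minimiser given by (a). Then
$\ms I(\mu)=\bb I_W(\omega)\le a$. By (b), $d=\|\mu-\omega\Pi_W\|$
satisfies $d\le2\sqrt{\epsilon(1+d)}+\epsilon$. This forces $d\le1$,
and then $d\le4\sqrt\epsilon$. Therefore,
\begin{equation*}
\Lambda_W(F)=\omega\Pi_WF-\ms I(\mu)\le(\omega\Pi_W-\mu)(F)\le4a\sqrt\epsilon\;.
\end{equation*}

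\smallskip\noindent{\bf The second bound.} We may assume that
$\epsilon=a\tau<1/2$. Set $\delta=\epsilon/(1-\epsilon)<1$ and
normalise $\Lambda(F)=0$. The operator $GF$ has norm at most
$aT\le\epsilon$ on $\ell^\infty$. Expanding the inverse of
$(\ms L+F)_{DD}$ shows that the Schur complement of this block in
$\ms L+F$ is
\begin{equation*}
B\;=\;\ms L_W+\sum_{j\ge0}\sK\,F\,(GF)^j\,\sH\;.
\end{equation*}
By Lemma \ref{l1}, for $w\ne w'$, the $(w,w')$ entry of the $j$-th
term is bounded in absolute value by
$a\epsilon^jm_w(h_{w'})\le\epsilon^{j+1}R_W(w,w')$. Since $\sH1=1$, we
also have $|(B1)(w)-m_w(F)|\le a\delta M_w$. Hence
$\sM^{-1}B=\widetilde{\bb L}+\widetilde F$, where $\widetilde{\bb L}$
is a generator whose rates are those of $\bb L_W$ multiplied by
factors in $[1-\delta,1+\delta]$, and
$|\widetilde F-\Pi_WF|\le a\delta$.

The positive null vector of $\ms L+F$, restricted to $W$, is a null
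vector of $B$. Thus $\Lambda[\widetilde{\bb L}](\widetilde F)=0$, and
$|\Lambda[\widetilde{\bb L}](\Pi_WF)|\le a\delta\le2a\epsilon$. As
$(1-\delta)/(1+\delta)=1-2\epsilon$, Lemma \ref{la2} gives
\begin{equation*}
\big|\Lambda_W(F)-\Lambda[\widetilde{\bb L}](\Pi_WF)\big|
\le\big\{1-(1-2\epsilon)^{|W|-1}\big\}\,a\le2\,(|W|-1)\,a\epsilon\;.
\end{equation*}
Adding these estimates yields $|\Lambda_W(F)|\le2|W|a\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt5}]
By \eqref{ratios}, $\sum_{|W|=k}Z(W)\tau_W=(k+1)Z_{k+1}$. Hence some
set $W$ with $k$ points satisfies $\tau_W\le(k+1)\sigma_k$, and the
upper bound follows from Theorem \ref{mt4}.(c).

In the same way,
$\sum_{|U|=k+1}Z(U)\sum_{w\in U}\lambda_U(w)=(N-k)Z_k$. Hence there is
a set $U$ with $k+1$ points such that
$\lambda_U(w)\le\ell:=(N-k)/\sigma_k$ for all $w\in U$. Let $h_w$ be
the hitting probabilities of $U$, and set
\begin{equation*}
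A_w=\{h_w>1/2\}\;,\qquad u_w=(2h_w-1)^+\;.
\end{equation*}
The sets $A_w$ are disjoint, and $A_w\cap U=\{w\}$. We claim that
$\ms Lu_w\ge-2\ell u_w$. Outside $A_w$, $u_w=0$ and $\ms Lu_w\ge0$. On
$A_w$, $\ms Lu_w\ge2\ms Lh_w$. The latter function vanishes on
$A_w\setminus\{w\}$ and equals $-2\lambda_U(w)$ at $w$, where $u_w=1$.
This proves the claim.

Fix a model $\mf m=(\bb L,\Pi)$ with at most $k$ states. As $|U|=k+1$,
there is a non-zero function $F=\sum_{w\in U}b_w\chi_{A_w}$ with
$\Pi F=0$. In particular, $F$ is not constant and
$\Lambda_{\mf m}(F)=0$. Multiplying $F$ by a constant, we may assume
that $b_w=\max_{w'}|b_{w'}|=4\ell$ for some $w$. Then
$(\ms L+F)u_w\ge2\ell u_w$, so that $\Lambda(F)\ge2\ell$, while
$\osc F\le8\ell$. Therefore $\mc E_k\ge1/(32\ell)$.
\end{proof}

Since $\mc E_{k+1}\le\mc E_k$, Theorem \ref{mt5} shows that
\begin{equation}
\label{mono}
\sigma_{k+1}\;\le\;64\,N^3\,\sigma_k\;.
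\end{equation}

\section{A single time-scale}
\label{sec5}

In this section we prove Theorem \ref{mt3} and Corollary \ref{mc}.
Replacing $\ms L_n$ by $\theta_n\ms L_n$, we assume that $\theta_n=1$.
For a model $\mf m=(\bb L,\Pi)$, let
\begin{equation*}
\Xi_{\mf m}(z)\;=\;\frac{\det(\Pi z-\bb L)}{\det(1-\bb L)}\;,
\end{equation*}
where the function $\Pi z$ on $S$ is viewed as a diagonal matrix. The
limit of the root laws indicates the set on which the chain should be
reduced.

\begin{proposition}
\label{p1}
Assume that $\rho_n\to\rho$, and let $W$ have maximal cardinality
among the sets with $\rho(W)>0$. Along a subsequence, the matrices
$\sM_n$ converge, the reduced models on $W$ converge to a separated
model $\mf m=(\bb L,\Pi)$, and:
\begin{itemize}
\item[(a)] $\ms I_n$ $\Gamma$-converges to $\ms I_{\mf m}$;
\item[(b)] $(s-\ms L_n)^{-1}\to\mf a\,(s-\bb L)^{-1}\Pi$ for all
$s>0$, where $\mf a$ is a stochastic matrix with $\mf a(x,w)=1$ for
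$x$ in the support of $\pi_w$;
\item[(c)] $\sum_A\rho(A)\,z^A=\Xi_{\mf m}(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
For every set $A$, $Z_n(A)/Z_n(W)=\rho_n(A)/\rho_n(W)$ is bounded, and
it vanishes in the limit if $|A|>|W|$. By \eqref{ratios} and Lemma
\ref{l1}, $\tau_{n,W}\to0$, and $\ms L_{n,W}$ and $\sK_n$ are bounded.
Pass to a subsequence along which $\ms L_{n,W}$, $\sK_n$ and $\sH_n$
converge. As $M_{n,w}\ge1$, the reduced models converge to a model
$(\bb L,\Pi)$. Let $\mf a=\lim_n\sH_n$.

By Lemma \ref{l1}, $m_{n,w}(h_{n,w'})\to0$ for $w\ne w'$. Thus
$\mf a(\cdot,w')$ vanishes on the support of $\pi_w$, so that
$\mf a(\cdot,w)=1$ there. It follows that the model is separated and
that
\begin{equation}
\label{diag}
\Pi\,z\,\mf a\ \text{ is the diagonal matrix with entries }\pi_w(z)\;.
\quad\text{In particular, }\ \Pi\,\mf a=\mathrm{Id}\;.
\end{equation}

By Theorem \ref{mt4}.(c) and the continuity of eigenvalues,
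$\Lambda_n\to\Lambda_{\mf m}$ pointwise. Lemma \ref{la1} then gives
(a).

Fix $f$ and let $\phi_n=(s-\ms L_n)^{-1}f$. Both $\phi_n$ and
$\ms L_n\phi_n=s\phi_n-f$ are bounded. Let $\phi$ be a limit point and
$v=\phi|_W$. Since $G_n\to0$, the first identity in \eqref{id} gives
$\phi=\mf av$. The second one gives $\bb Lv=\Pi(s\phi-f)=sv-\Pi f$.
This proves (b).

Finally, by \eqref{xi}, part (b), Sylvester's determinant identity and
\eqref{diag},
\begin{equation*}
\lim_{n}\Xi_n(z)=\det\big(1+\Pi\,(z-1)\,\mf a\,(1-\bb L)^{-1}\big)
=\Xi_{\mf m}(z)\;.\qedhere
\end{equation*}
\end{proof}

In general the rate functional does not determine the jump rates, see
\cite{kl}. The next lemma identifies exactly what it does determine.

\begin{lemma}
\label{l2}
Two separated models $\mf m$, $\mf m'$ have the same rate functional
if, and only if, $\Xi_{\mf m}=\Xi_{\mf m'}$.
\end{lemma}

\begin{proof}
The number $\Lambda_{\mf m}(F)$ is the largest real zero of
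$s\mapsto\Xi_{\mf m}(s-F)$. Hence $\Xi_{\mf m}$ determines
$\Lambda_{\mf m}$, and therefore $\ms I_{\mf m}$.

Conversely, assume that $\ms I_{\mf m}=\ms I_{\mf m'}$. The $\pi_j$
are the extreme points of $\{\ms I_{\mf m}<\infty\}$, so $\Pi=\Pi'$
after relabelling. As $\Pi$ maps $\bb R^V$ onto $\bb R^S$,
$\Lambda[\bb L]=\Lambda[\bb L']$. It remains to show that this
function determines the principal minors of $\bb L$.

Fix a non-empty set $A\subset S$. The function
$b\mapsto\Lambda[\bb L](-b\chi_{S\setminus A})$ is non-increasing, and
it is bounded below by $\bb L(j,j)$ for any $j\in A$. Let $\ell_A$ be
its limit as $b\to\infty$. Locally uniformly in $s$,
\begin{equation*}
b^{-|S\setminus A|}\det(s+b\chi_{S\setminus A}-\bb L)
\;\longrightarrow\;\det(s-\bb L_{AA})\;.
\end{equation*}
Therefore,
\begin{equation*}
0\;=\;\det(\ell_A-\bb L_{AA})\;=\;
\sum_{B\subset A}\ell_A^{\,|A\setminus B|}\,\det(-\bb L_{BB})\;.
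\end{equation*}
This expresses the minor on $A$ in terms of $\ell_A$ and of the minors
on proper subsets of $A$. Induction on $|A|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt3}]
Assume that $\rho_n\to\rho$. By Proposition \ref{p1}, each subsequence
has a further subsequence along which $\ms I_n$ $\Gamma$-converges to
some $\ms I_{\mf m}$, with $\Xi_{\mf m}$ determined by $\rho$. By
Lemma \ref{l2}, all these limits coincide. Thus the whole sequence
$\Gamma$-converges.

Conversely, assume that $\ms I_n$ $\Gamma$-converges. By Proposition
\ref{p1}, two limit points of $\rho_n$ give separated models with the
same rate functional. By Lemma \ref{l2}, they have the same generating
polynomial, so they are equal. Thus $\rho_n$ converges.

For \eqref{rate}, it is enough to prove that any two irreducible
generators $\ms L$, $\ms L'$ on $V$, with root laws $\rho$, $\rho'$,
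satisfy
\begin{equation}
\label{hold}
|\Lambda(F)-\Lambda'(F)|\le2\,\|\rho-\rho'\|^{1/N}
\quad\text{for } 0\le F\le1\;.
\end{equation}
One then takes $\ms L_n$ and $\ms L_{n'}$ and lets $n'\to\infty$.
Suppose that $s=\Lambda'(F)$ exceeds $\Lambda(F)$ by $\delta>0$, so
that $\delta\le s\le1$. Every eigenvalue $\zeta$ of $\ms L+F$
satisfies $|s-\zeta|\ge\delta$, and hence
\begin{equation*}
\frac{|s-\zeta|}{|2-\zeta|}\;\ge\;\frac{|s-\zeta|}{|s-\zeta|+2-s}
\;\ge\;\frac{\delta}{\delta+2-s}\;\ge\;\frac\delta2\;\cdot
\end{equation*}
Taking the product over the eigenvalues gives
$|\Xi(s-F)|\ge(\delta/2)^N\,\Xi(2-F)\ge(\delta/2)^N$. On the other
hand, $\Xi'(s-F)=0$ and $|s-F|\le1$, so that
$|\Xi(s-F)|\le\|\rho-\rho'\|$. This proves \eqref{hold}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mc}]
Recall that $\theta_n=1$. By the first bound in Theorem \ref{mt4}.(c),
and since principal eigenvalues are $1$-Lipschitz in the potential,
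for all $F\in C(\mc X)$,
\begin{equation*}
\Lambda_n(F)\;=\;\Lambda[\bb L_{n,W_n}]\big(\pi_1(F),\dots,\pi_k(F)\big)+o(1)\;.
\end{equation*}
Assertion (a) follows from Lemma \ref{la1}. In case (b), the vectors
$(\pi_j(F))_{j\in S}$ fill $\bb R^S$. By Lemma \ref{la1}, $\ms I_n$
$\Gamma$-converges if, and only if, $\ms I[\bb L_{n,W_n}]$ does. Apply
Theorem \ref{mt3} to $\bb L_{n,W_n}$. By the remark preceding
\eqref{ratios}, the forest weight of $A$ for this generator is
$Z_n(A)/[Z_n(W_n)\prod_{j\notin A}M_{n,j}]$, which is proportional to
$Z_n(A)\prod_{j\in A}M_{n,j}$.
\end{proof}

\section{Proof of Theorems \ref{mt1} and \ref{mt2}}
\label{sec6}

Suppose that the root laws at some time-scale converge to $\rho$, and
let $\mf m=(\bb L,\Pi)$ be a model given by Proposition \ref{p1}.
Denote by $m$ its number of states and by $c$ the number of closed
irreducible classes of $\bb L$. The chain $\bb L$ has a forest of
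positive weight with $k$ roots exactly when $c\le k\le m$. Taking $z$
constant in Proposition \ref{p1}.(c) and using \eqref{det} gives
\begin{equation}
\label{supp}
\bar\rho(k)>0\quad\text{if, and only if,}\quad c\le k\le m\;.
\end{equation}
Since $\ms I[\bb L]$ is finite and vanishes exactly at the stationary
measures,
\begin{equation}
\label{dim}
\dim\{\ms I_{\mf m}<\infty\}=m-1\;,\qquad \dim\{\ms I_{\mf m}=0\}=c-1\;.
\end{equation}

\begin{lemma}
\label{l3}
Assume that the root laws converge at each of the time-scales
$\theta^{(0)}_n\prec\dots\prec\theta^{(\mf q)}_n$. Assume also that
the corresponding numbers $m_p$, $c_p$ satisfy $m_0=N$, $m_{p+1}=c_p$
and $c_{\mf q}=1$. Then {\rm (F1)} and {\rm (F2)} hold.
\end{lemma}

\begin{proof}
Let $W\neq\varnothing$, and choose $p$ with $c_p\le|W|\le m_p$. At the
time-scale $\theta^{(p)}_n$, the ratio
$Z_n(W)/Z_{n,|W|}=\rho_n(W)/\bar\rho_n(|W|)$ converges by
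\eqref{supp}. This is (F2). Each $1\le k<N$ satisfies $c_p\le k<m_p$
for some $p$. By \eqref{res} and \eqref{supp},
$\sigma_{n,k}/\theta^{(p)}_n$ then converges in $(0,\infty)$, which
implies (F1).
\end{proof}

\begin{lemma}
\label{l4}
Assume {\rm (F1)}. The time-scales \eqref{scales} satisfy
$\theta^{(p)}_n\prec\theta^{(p+1)}_n$. At the time-scale
$\theta^{(p)}_n$, $\bar\rho_n$ converges to a measure with support
$\{\mf n_{p+1},\dots,\mf n_p\}$. At a time-scale $\beta_n$ as in
Theorem \ref{mt2}.{\rm (b)}, it converges to the point mass at
$\mf n_p$.
\end{lemma}

\begin{proof}
By \eqref{mono}, the limits in (F1) are finite. By the definition of
the integers $\mf n_p$, the ratio $\sigma_{n,k}/\theta^{(p)}_n$ tends
to $\infty$ if $k<\mf n_{p+1}$, to a positive number if
$\mf n_{p+1}\le k<\mf n_p$, and to $0$ if $k\ge\mf n_p$. All
assertions follow from this and from the second identity in
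\eqref{res}.
\end{proof}

\subsection*{The $\Gamma$-expansion}

\begin{proof}[Proof of Theorem \ref{mt1}]
Assume that a full $\Gamma$-expansion exists. By Theorem \ref{mt3},
the root laws converge at each of its time-scales. By \eqref{full} and
\eqref{dim}, Lemma \ref{l3} applies, so (F1) and (F2) hold.

Conversely, assume (F1) and (F2), and take the time-scales
\eqref{scales}. Since $\rho_n(W)=\bar\rho_n(|W|)\,Z_n(W)/Z_{n,|W|}$,
Lemma \ref{l4} shows that the root laws converge at each of them. By
Theorem \ref{mt3} and \eqref{supp}, $\theta^{(p)}_n\ms I_n$
$\Gamma$-converges to the rate functional $\ms I^{(p)}$ of a separated
model with $\mf n_p$ states and $\mf n_{p+1}$ closed classes. The
homogeneous part of highest degree in Proposition \ref{p1}.(c) gives
\eqref{prod}, which proves (a).

We check \eqref{full}. The first and last conditions hold because
$\mf n_0=N$ and $\mf n_{\mf q+1}=1$. If $\ms I^{(p+1)}(\mu)<\infty$,
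there is a sequence $\mu_n\to\mu$ along which
$\theta^{(p+1)}_n\ms I_n(\mu_n)$ is bounded. Then
$\theta^{(p)}_n\ms I_n(\mu_n)\to0$, and $\ms I^{(p)}(\mu)=0$. Thus
$\{\ms I^{(p+1)}<\infty\}\subset\{\ms I^{(p)}=0\}$. By \eqref{dim},
these two convex sets have the same affine hull. As the wells are
disjoint, the first set is the intersection of this hull with
$\ms P(V)$. Hence the two sets are equal.

It remains to prove (b). By the inclusion just obtained, each well of
level $p+1$ is a union of wells of level $p$. We can therefore choose
$V=W_0\supset\dots\supset W_{\mf q}$, where $W_p$ consists of one
point from each well of level $p$. Label these wells by $W_p$. Let
$W_{\mf q+1}\subset W_{\mf q}$ be a singleton, and set
\begin{equation*}
U^{(p)}_n(\mu)=\ms I[\ms L_{n,W_p}](\mu|_{W_p})\;,\qquad
\ms J^{(p)}_n=\theta^{(p)}_n\,\big(U^{(p)}_n-U^{(p+1)}_n\big)\;.
\end{equation*}
As $U^{(0)}_n=\ms I_n$ and $U^{(\mf q+1)}_n=0$, the identity in (b)
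holds. Theorem \ref{mt4}.(a), applied to the trace on $W_p$ and the
subset $W_{p+1}$, shows that $\ms J^{(p)}_n\ge0$.

By \eqref{prod}, Proposition \ref{p1} applies to
$\theta^{(p)}_n\ms L_n$ with $W=W_p$. Hence every subsequence has a
further subsequence along which the reduced models converge to a
separated model $(\bb L,\Pi)$ with rate functional $\ms I^{(p)}$, and
$\pi_w(w)=\lim_n1/M_{n,w}>0$. Neither the measures
$\pi_w=\pi^{(p)}_w$ nor $\ms I[\bb L]$ depend on the subsequence,
since $\ms I^{(p)}$ determines them. By the continuity of the function
$\Psi$ in the Appendix, uniformly on $\ms P(V)$,
\begin{equation*}
\theta^{(p)}_nU^{(p)}_n(\mu)\;\longrightarrow\;
\ms I[\bb L]\Big(\big(\mu(w)/\pi^{(p)}_w(w)\big)_{w\in W_p}\Big)\;.
\end{equation*}
The limit is continuous, and it equals $\ms I^{(p)}(\mu)$ if
$\mu=\omega\Pi$. Since $\theta^{(p)}_n\prec\theta^{(p+1)}_n$, it also
follows that $\theta^{(p)}_nU^{(p+1)}_n\to0$ uniformly. This proves
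(b).
\end{proof}

\subsection*{The transition probabilities}

\begin{lemma}
\label{l5}
For any sequence $\theta_n>0$, $e^{t\theta_n\ms L_n}$ converges for
all $t>0$ if, and only if, $(s-\theta_n\ms L_n)^{-1}$ converges for
all $s>0$. In this case the root laws at the time-scale $\theta_n$
converge. With $\mf m$ and $\mf a$ as in Proposition \ref{p1},
$\theta_n\ms I_n$ $\Gamma$-converges to $\ms I_{\mf m}$ and
$e^{t\theta_n\ms L_n}\to\mf a\,e^{t\bb L}\,\Pi$.
\end{lemma}

\begin{proof}
By dominated convergence, the convergence of the semigroups implies
that of the resolvents. By Lemma \ref{la3}, the bounded functions
$t\mapsto e^{t\theta_n\ms L_n}$ are equicontinuous on the compact
subsets of $(0,\infty)$. If the resolvents converge, all limit points
have the same Laplace transform, and so the semigroups converge. In
this case, the root laws converge by \eqref{xi}. Theorem \ref{mt3} and
Proposition \ref{p1} identify the limits.
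\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Assume that a full hierarchy exists. By Lemma \ref{l5}, the root laws
converge at each of its time-scales, and
$P^{(p)}_t=\mf a\,e^{t\bb L}\,\Pi$ with $\Pi\mf a=\mathrm{Id}$. Hence
$P^{(p)}_{0+}$ has rank $m_p$ and $P^{(p)}_\infty$ has rank $c_p$. By
Lemma \ref{l3}, (F1) and (F2) hold. By \eqref{res}, at the time-scale
$\theta^{(p)}_n$ the polynomial $\sum_ks^k\bar\rho_n(k)Q_{n,k}$
converges for all $s>0$, and so do its coefficients. By \eqref{supp},
$Q_{n,k}$ converges for $c_p\le k\le m_p$. These intervals cover
$\{1,\dots,N\}$, so (F3) holds.

Conversely, assume (F1) and (F3), and let $Q_{\infty,k}=\lim_nQ_{n,k}$.
By Lemma \ref{l4} and \eqref{res}, the resolvents converge at each
time-scale in \eqref{scales}. Lemma \ref{l5} gives the existence of
$P^{(p)}_t$ and assertion (a). Letting $s\to\infty$ and $s\to0$ in the
limit of \eqref{res} yields
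\begin{equation*}
P^{(p)}_{0+}=Q_{\infty,\mf n_p}\;,\qquad
P^{(p)}_\infty=Q_{\infty,\mf n_{p+1}}\;.
\end{equation*}
As $Q_{\infty,N}=\mathrm{Id}$ and the rows of $Q_{\infty,1}$ are
equal, the hierarchy is full. Finally, for $\beta_n$ as in (b), Lemma
\ref{l4} and \eqref{res} give
$s(s-\beta_n\ms L_n)^{-1}\to Q_{\infty,\mf n_p}$ for all $s>0$. By
Lemma \ref{l5}, $e^{t\beta_n\ms L_n}$ converges to a continuous
function of $t$. Its Laplace transform shows that it is constant and
equal to $Q_{\infty,\mf n_p}$.
\end{proof}

\appendix

\section{Rate functionals and principal eigenvalues}
\label{secA}

We gather here the general facts used in the article. Let $\bb L$ be a
generator on a finite set, with rates $r(x,y)$.

By the Perron--Frobenius theorem, $\bb L+F$ has a real eigenvalue
which is at least the real part of every other eigenvalue. By the
Donsker--Varadhan formula \cite{dv}, it equals $\Lambda[\bb L](F)$. In
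particular, $\Lambda[\bb L]$ is monotone, commutes with the addition
of constants, is $1$-Lipschitz for the supremum norm, and lies between
$\min F$ and $\max F$. If $u\ge0$, $u\ne0$ and $(\bb L+F)u\ge su$,
then $\Lambda[\bb L](F)\ge s$. Equality holds if $u>0$ is an
eigenvector with eigenvalue $s$.

We have $\ms I[\bb L](\mu)=\Psi(c)$, where $c(x,y)=\mu(x)r(x,y)$ and
\begin{equation*}
\Psi(c)\;=\;\sup_{u>0}\sum_{x\ne y}c(x,y)\Big(1-\frac{u(y)}{u(x)}\Big)\;.
\end{equation*}
The function $\Psi$ is convex, lower semicontinuous and finite on an
orthant. It is therefore continuous there \cite[Theorem 10.2]{rock}.
The sum is concave in $\log u$, so its maximisers are its critical
points. With $\eta=\mu/u$, this reads
\begin{equation}
\label{crit}
u\ \text{is a maximiser}\iff
u(x)\,(\eta\bb L)(x)=\eta(x)\,(\bb Lu)(x)\ \text{ for all }x\;.
\end{equation}
Taking $u=1$ shows that $\ms I[\bb L]$ vanishes exactly at the
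stationary measures. If $\bb L$ is irreducible and $\mu>0$, the sum
tends to $-\infty$ as $\osc(\log u)\to\infty$, so a maximiser exists.

\begin{lemma}
\label{la1}
Let $\mc X$ be a compact metric space, and let
$U_n\colon\ms P(\mc X)\to[0,\infty]$ be convex and lower
semicontinuous, with minimum $0$. Then $U_n$ $\Gamma$-converges if,
and only if, $U_n^*(F)=\max_\mu\{\mu(F)-U_n(\mu)\}$ converges for all
$F\in C(\mc X)$. The $\Gamma$-limit is the convex, lower
semicontinuous functional $U$ with $U^*=\lim_nU^*_n$.
\end{lemma}

\begin{proof}
The space $\ms P(\mc X)$ is compact and metrisable. Hence every
subsequence has a $\Gamma$-convergent subsequence, and along the
latter the minima of $U_n(\mu)-\mu(F)$ converge to the minimum of the
limit \cite{dm}. The limit is convex and lower semicontinuous, so it
is determined by its Legendre transform.
\end{proof}

The next lemma is a version of a perturbation bound of Alfa, Xue and
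Ye \cite{axy}.

\begin{lemma}
\label{la2}
Let $\bb L$, $\widetilde{\bb L}$ be generators on $k$ states whose
rates satisfy $\alpha r\le\widetilde r\le\beta r$, where
$0<\alpha\le1\le\beta$. Then
\begin{equation*}
\big|\Lambda[\bb L](F)-\Lambda[\widetilde{\bb L}](F)\big|\;\le\;
\big\{1-(\alpha/\beta)^{k-1}\big\}\,\osc F\;.
\end{equation*}
\end{lemma}

\begin{proof}
Let $b>\max F$ and $\gamma=(\alpha/\beta)^{k-1}$. By the matrix-forest
theorem, each entry of $(b-F-\bb L)^{-1}$ is a ratio of two
polynomials in the rates, with non-negative coefficients and degree at
most $k-1$. Replacing $r$ by $\widetilde r$ thus multiplies each entry
by a factor in $[\gamma,1/\gamma]$. The same then holds for the
spectral radius $1/(b-\Lambda[\bb L](F))$. Hence the two principal
eigenvalues differ by at most $(1-\gamma)(b-\min F)$. Let
$b\downarrow\max F$.
\end{proof}

\begin{lemma}
\label{la3}
There is a constant $C_N$ such that $|(\bb Le^{t\bb L})(x,y)|\le C_N/t$
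for every generator $\bb L$ on $N$ states and all $t>0$, $x$, $y$.
\end{lemma}

\begin{proof}
By a theorem of Dmitriev and Dynkin \cite{dd}, every non-zero
eigenvalue $\lambda$ of $-\bb L$ satisfies
$|\arg\lambda|\le\pi/2-\pi/N$. Let $s\neq0$ belong to the sector
$\Sigma=\{|\arg s|\le\pi/2+\pi/(2N)\}$, and let $c=\sin(\pi/(4N))$.
For every eigenvalue $\lambda$, $|s+\lambda|\ge c\,(|s|+|\lambda|)$.
Hence $|\det(s-\bb L)|\ge c^N\det(|s|-\bb L)$. The entries of the
adjugate of $s-\bb L$ are polynomials in $s$ with non-negative
coefficients. Therefore,
\begin{equation*}
\big|s\,(s-\bb L)^{-1}(x,y)\big|\;\le\;
c^{-N}\,|s|\,(|s|-\bb L)^{-1}(x,y)\;\le\;c^{-N}\;.
\end{equation*}
Insert this bound in Cauchy's formula
$\bb Le^{t\bb L}=(2\pi i)^{-1}\int_{\partial\Sigma}e^{ts}\,s(s-\bb L)^{-1}ds$,
and note that $|e^{ts}|=e^{-t|s|\sin(\pi/(2N))}$ on $\partial\Sigma$.
\end{proof}

\begin{thebibliography}{99}

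\bibitem{agp} D. Alberici, D. Gabrielli, G. Pallotta: The invariant
measure of multiscale Markov chains via fast arborescence
factorization. arXiv:2606.31596.

\bibitem{axy} A. S. Alfa, J. Xue, Q. Ye: Entrywise perturbation theory
for diagonally dominant M-matrices with applications. Numer. Math.
{\bf 90}, 401--414 (2002).

\bibitem{ag} L. Avena, A. Gaudilli\`ere: Random spanning forests,
Markov matrix spectra and well distributed points. arXiv:1310.1723.

\bibitem{bl} J. Beltr\'an, C. Landim: Metastability of reversible
finite state Markov processes. Stochastic Process. Appl. {\bf 121}
(2011).

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim: Metastable
$\Gamma$-expansion of finite state Markov chains level two large
deviations rate functions. arXiv:2207.02588.

\bibitem{ch} S. Chaiken: A combinatorial proof of the all minors
matrix tree theorem. SIAM J. Algebraic Discrete Methods {\bf 3}
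(1982).

\bibitem{ca} P. Chebotarev, R. Agaev: Forest matrices around the
Laplacian matrix. Linear Algebra Appl. {\bf 356} (2002).

\bibitem{choi} K. Choi: A $\Gamma$-convergence of level-two large
deviation for metastable systems: the case of zero-range processes.
Preprint (2024).

\bibitem{dm} G. Dal Maso: \emph{An introduction to
$\Gamma$-convergence}. Birkh\"auser, 1993.

\bibitem{gm} G. Di Ges\`u, M. Mariani: Full metastable asymptotic of
the Fisher information. SIAM J. Math. Anal. {\bf 49} (2017).

\bibitem{dd} N. Dmitriev, E. Dynkin: On characteristic roots of
stochastic matrices. Izv. Akad. Nauk SSSR Ser. Mat. {\bf 10} (1946).

\bibitem{dv} M. D. Donsker, S. R. S. Varadhan: On a variational
formula for the principal eigenvalue for operators with maximum
principle. Proc. Nat. Acad. Sci. USA {\bf 72} (1975).

\bibitem{fk} M. Freidlin, L. Koralov: Metastable distributions of
Markov chains with rare transitions. J. Stat. Phys. {\bf 167} (2017).

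\bibitem{fw} M. I. Freidlin, A. D. Wentzell: \emph{Random
perturbations of dynamical systems}. Second edition, Springer, 1998.

\bibitem{ks} D. Kim, I. Seo: Gamma expansions of level two large
deviation rate functionals for metastable diffusions.
arXiv:2610.22117.

\bibitem{kl} S. Kim, C. Landim: $\Gamma$-expansion of the
measure-current large deviations rate functional of non-reversible
finite-state Markov chains. arXiv:2412.13515.

\bibitem{lan} C. Landim: Metastability from the large deviations point
of view: a $\Gamma$-expansion of the level two large deviations rate
functional of non-reversible finite-state Markov chains.
arXiv:2209.11532.

\bibitem{llm} C. Landim, J. Lee, M. Mariani: The Gamma expansion of
the level two large deviation rate functional for reversible diffusion
processes. arXiv:2509.13222.

\bibitem{lm} C. Landim, C. Maura: Full $\Gamma$-expansion for the
level-two large deviation rate functionals of non-reversible
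one-dimensional diffusions with periodic boundary conditions.
arXiv:2606.17859.

\bibitem{lms} C. Landim, R. Misturini, F. Sau: Full $\Gamma$-expansion
of reversible Markov chains level two large deviations rate
functionals. arXiv:2303.00671.

\bibitem{lx} C. Landim, T. Xu: Metastability of finite state Markov
chains: a recursive procedure to identify slow variables for model
reduction. ALEA {\bf 13} (2016).

\bibitem{rock} R. T. Rockafellar: \emph{Convex analysis}. Princeton
University Press, 1970.

\bibitem{w72} A. D. Wentzell: On the asymptotics of eigenvalues of
matrices with elements of order $\exp\{-V_{ij}/(2\varepsilon^2)\}$.
Soviet Math. Dokl. {\bf 13} (1972).

\end{thebibliography}

\end{document}
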